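# MINIMUM NEUTRALINO EVENT RATES IN DARK MATTER DETECTORS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Closed form lower bounds on neutralino event rates are derived at tree level, with $Z$ and squark exchange of any relative strength and with arbitrary CP phases. They come from incoherent (spin dependent) scattering, and so survive every cancellation in the coherent amplitude. Provided strange squark exchange is at most about six times down squark exchange, the proton and neutron amplitudes $(a_p,a_n)$ fill exactly a half plane. Its distance from the origin is proportional to the neutralino's $Z$ coupling and to the quark spin content of the proton. This gives the exact minimum incoherent rate of any pair of complementary detectors. For degenerate down and strange squarks, a second sum rule bounds the rate by the squark mass and gaugino content alone, and forbids $-1.77<a_p/a_n<-1.09$. In minimal supergravity, radiative breaking keeps the neutron amplitude away from zero. For $\tan\beta\ge5$, bino mass $M_1\ge450$ GeV and neutralino mass above 100 GeV, the spin dependent cross section obeys $\sigma_n\ge2.8\times10^{-45}\,{\rm cm}^2\,[{\rm TeV}^2/(m_0^2+M_3^2)]^2$ for all $A_0$ and any phase of $\mu$.

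## I. INTRODUCTION

Most of the matter in the Galaxy has been seen only through its gravity. In supersymmetric models with R parity the lightest neutralino $\tilde Z_1$ can supply this matter, and it can be sought through the nuclear recoils it produces. Since the searches have not established a signal, it is important to know how small the predicted rate can be.

Arnowitt and Nath [1] scanned the supergravity parameter space with radiative breaking, for $\tan\beta\le20$ and for scalar and gluino masses up to 1 TeV. They obtained maximum and minimum rates, and found that the best coherent detector (Pb) exceeds the best incoherent one (CaF$_2$) by a factor of 5–10. Their minimum does not extend to larger masses, because the coherent amplitude passes through zero for $\mu<0$ [2,3]. Such "blind spots" have since been studied extensively [4–6], and lower limits on the coherent cross section have been sought numerically [7].

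It was pointed out in Refs. [3,8] that incoherent scattering would then set the true minimum. The analytic studies of this possibility [4,9,10] concentrate on heavy squarks, where only $Z$ exchange matters. However, squark exchange can cancel $Z$ exchange [2]. The ratio $a_p/a_n$ is known when one of the two dominates [11,12], and Ref. [12] remarks that their interference may give any value. Upper bounds on the amplitudes are given in Ref. [13]. We know of no proven lower bound which includes this interference.

We derive such bounds here. The analysis has the following features.

- **Arbitrary squark exchange.** We find the exact set of incoherent amplitudes that a given neutralino can have, and hence the exact minimum incoherent rate for an odd proton detector (e.g. CaF$_2$) combined with an odd neutron one (e.g. $^{73}$Ge, $^{129}$Xe, $^{207}$Pb).

- **Exact mixing.** No expansion in $M_Z/\mu$ is made, and the $\tilde Z_1$ need not be a bino.

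- **Radiative breaking.** In the minimal model a single odd neutron detector already has a nonzero minimum rate. We give a formula for it which needs no upper limit on $\tan\beta$, $m_0$, $|A_0|$ or the gluino mass.

- **No relic density constraint.** The bounds hold in any cosmology, the rate being proportional to the local $\tilde Z_1$ density.

Several effects are omitted. Scattering is treated at tree level and at leading order in the velocity, with the squark–$\tilde Z_1$ mass gap large compared to the nucleon mass. We neglect the $u,d,s$ Yukawa couplings and the heavy quark contributions to the nucleon spin. The supergravity result uses one loop renormalization group equations (RGE) and the tree level Higgs potential. Sensitivity to these approximations is discussed in Sec. V.

## II. MIXING AND RADIATIVE BREAKING CONSTRAINTS

In the basis $(\tilde B,\tilde W_3,\tilde H_1,\tilde H_2)$ the neutralino mass matrix is

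$$
M=\begin{pmatrix}M_1&0&-M_Zs_Wc_\beta&M_Zs_Ws_\beta\\0&M_2&M_Zc_Wc_\beta&-M_Zc_Ws_\beta\\-M_Zs_Wc_\beta&M_Zc_Wc_\beta&0&-\mu\\M_Zs_Ws_\beta&-M_Zc_Ws_\beta&-\mu&0\end{pmatrix},\tag{1}
$$

where $s_W=\sin\theta_W$, $s_\beta=\sin\beta$, etc. The parameters $M_1,M_2,\mu$ may be complex. We assume $\mu\ne0$ and $\tan\beta>1$. The $\tilde Z_1$ has mass $m$ and unit composition vector $n$, with $Mn=mn^*$. Define

$$
\xi=c_Wn_2-s_Wn_1,\qquad \eta=c_\beta n_3-s_\beta n_4,\qquad D=|\mu|^2-m^2,\qquad \kappa=|\cos2\beta| .
$$

The components of $Mn=mn^*$ are

$$
\begin{aligned}
M_1n_1-mn_1^*&=M_Zs_W\eta, & M_2n_2-mn_2^*&=-M_Zc_W\eta,\\
\mu n_4+mn_3^*&=M_Zc_\beta\xi, & \mu n_3+mn_4^*&=-M_Zs_\beta\xi .
\end{aligned}\tag{2}
$$

Since $m$ is the lowest mass, $M^\dagger M-m^2$ is positive semidefinite. Restrict it to the orthonormal vectors $(0,0,s_\beta,c_\beta)$ and $(-s_W,c_W,0,0)$. The diagonal entries are $D$ and $K-m^2$, where $K=s_W^2|M_1|^2+c_W^2|M_2|^2+M_Z^2$. The off diagonal entry has modulus $\kappa M_Z|\mu|$. Therefore

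$$
D>0,\qquad D\,(K-m^2)\ge\kappa^2M_Z^2|\mu|^2 .\tag{3}
$$

The vector $(1,0,0,0)$ gives in the same way

$$
m^2\le|M_1|^2+M_Z^2s_W^2 .\tag{4}
$$

Now take the squared moduli of the two lower equations in (2) and subtract them. The terms in ${\rm Re}(\mu n_3n_4)$ cancel, leaving

$$
\delta\equiv|n_3|^2-|n_4|^2=\kappa M_Z^2|\xi|^2/D\ \ge0 .\tag{5}
$$

This is the exact form of a relation familiar from the expansion in $M_Z$ [9]. The triangle inequality, applied to the same two equations, gives

$$
(|\mu|-m)^2\,(|n_3|^2+|n_4|^2)\le M_Z^2|\xi|^2 .\tag{6}
$$

In particular $n_1$ and $n_2$ cannot both vanish.

Eqs. (2)–(6) hold in the general MSSM. The rest of this section concerns the *minimal model*, by which we mean the following.

(i) At the unification scale $M_G$ the soft terms are universal, with $m_0^2\ge0$, $m_{1/2}>0$ and arbitrary complex $A_0$. The phase of $\mu$ is arbitrary, and $\tan\beta\ge3$.

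(ii) No squark or slepton soft mass squared is negative between $M_G$ and the scale $Q$ at which the potential is minimized. The $\tilde Z_1$ is the lightest superpartner.

(iii) The gaugino masses at $Q$ obey

$$
450\ {\rm GeV}\le M_1\le0.5\,m_{1/2},\qquad 1.7M_1\le M_2\le0.9\,m_{1/2},\qquad M_3\ge1.8\,m_{1/2}.\tag{7}
$$

The ratios in Eq. (7) only bracket the running gauge couplings, which give $M_i/m_{1/2}\simeq(0.44,\,0.82,\,2.3)$ at $Q\simeq1$ TeV. The limit on $M_1$ corresponds to $M_3\gtrsim2.3$ TeV, near the present collider limit on the gluino.

The first two generations are degenerate. Their soft masses follow from the one loop RGE [14]:

$$
\begin{aligned}
m_U^2&=m_0^2+\tfrac89(M_3^2-m_{1/2}^2)+\tfrac8{99}(m_{1/2}^2-M_1^2),\\
m_D^2&=m_U^2-\tfrac2{33}(m_{1/2}^2-M_1^2),\\
m_Q^2&=m_0^2+\tfrac89(M_3^2-m_{1/2}^2)+\tfrac32(m_{1/2}^2-M_2^2)+\tfrac1{198}(m_{1/2}^2-M_1^2),\\
m_L^2&=m_0^2+\tfrac32(m_{1/2}^2-M_2^2)+\tfrac1{22}(m_{1/2}^2-M_1^2).
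\end{aligned}\tag{8}
$$

With Eq. (7) these give $m_L^2>M_1^2$, $m_Q^2>7.9M_1^2$ and $m_U^2-m_D^2>0.18M_1^2$. The D terms lower $m_{\tilde u_R}^2$ and raise $m_{\tilde d_L}^2$. They add $\kappa s_W^2M_Z^2$ to $m_{\tilde d_R}^2-m_{\tilde u_R}^2$, and make $m_{\tilde d_L}^2-m_{\tilde u_L}^2=\kappa M_W^2$. Using also Eq. (4), we have

$$
m_{\tilde d_R}<m_{\tilde u_R},\qquad m_{\tilde d_L}^2-m^2>200M_W^2,\qquad m_{\tilde u_R}^2\le m_0^2+\tfrac89M_3^2,\qquad K\le M_2^2\le\tfrac14M_3^2 .\tag{9}
$$

We next bound $\mu$. With $t=\ln Q$, the RGE give [14]

$$
16\pi^2\frac{d}{dt}\left(m_{H_2}^2-m_L^2,\ \ m_{U_3}^2-m_U^2,\ \ m_{H_1}^2-m_L^2\right)=\left(3X_t,\ \ 2X_t,\ \ 3X_b+X_\tau\right).\tag{10}
$$

Here $X_b=2|y_b|^2(m_{H_1}^2+m_{Q_3}^2+m_{D_3}^2+|A_b|^2)$, and $X_t$, $X_\tau$ are analogous. The hypercharge trace term vanishes by universality. All three differences are zero at $M_G$, so the first two components yield a sum rule of a well known type [15],

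$$
m_{H_2}^2=m_L^2-\tfrac32(m_U^2-m_{U_3}^2).
$$

At any scale where $m_{H_1}^2>m_L^2$, condition (ii) makes $X_b,X_\tau\ge0$. The third difference therefore cannot grow there as the scale is lowered. Since it starts at zero, $m_{H_1}^2\le m_L^2$.

Let $T=\tan^2\beta/(\tan^2\beta-1)$. The radiative breaking condition now gives

$$
|\mu|^2=\frac{m_{H_1}^2-m_{H_2}^2\tan^2\beta}{\tan^2\beta-1}-\frac{M_Z^2}2\ \le\ \tfrac32T\,(m_U^2-m_{U_3}^2)-m_L^2 .\tag{11}
$$

The right handed diagonal entry of the stop mass matrix is at least $m^2$, and it contains the same D term as $m_{\tilde u_R}^2$. Thus $m_U^2-m_{U_3}^2\le m_{\tilde u_R}^2-m^2+m_t^2$. Since $\frac32Tm_t^2<m_L^2$, it follows that $D\le\frac32T(m_{\tilde u_R}^2-m^2)$, i.e.

$$
x\equiv\frac{D}{\kappa\,(m_{\tilde u_R}^2-m^2)}\ \le\ \bar x\equiv\frac{3T}{2\kappa}.\tag{12}
$$

The ratio $x$ measures the strength of squark exchange relative to $Z$ exchange.

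## III. EVENT RATE CALCULATION

Incoherent scattering is governed by

$$
{\cal L}_{\rm eff}=\sum_q d_q\,(\bar\chi\gamma^\mu\gamma_5\chi)(\bar q\gamma_\mu\gamma_5q),\tag{13}
$$

where $\chi$ is the $\tilde Z_1$ field. The coefficients are standard (see Eq. (4) of Ref. [2]). We rederive them because the argument depends on their signs.

Exchange of the $Z$ gives $-(g^2/2M_W^2)J^\mu J_\mu$. The axial terms in the neutral current are $-\frac14\delta\,\bar\chi\gamma^\mu\gamma_5\chi$ and $-\frac12T_{3q}\,\bar q\gamma^\mu\gamma_5q$. The contribution to $d_q$ is thus $-g^2\delta\,T_{3q}/8M_W^2$.

A squark of mass $m_i$, coupled with strength $L_i$ to the Weyl bilinear $\chi q$, gives

$$
\frac{|L_i|^2}{m_i^2-m^2}\,(\chi^\dagger q^\dagger)(\chi q)=\frac{|L_i|^2}{2(m_i^2-m^2)}\,(\chi^\dagger\bar\sigma^\mu\chi)(q^\dagger\bar\sigma_\mu q).
$$

Each Weyl current contains $-\frac12$ times the axial current. The same is true for the conjugate quark field, whose coupling we call $R_i$. The cross terms $L_iR_i^*$ do not contribute to Eq. (13). Hence

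$$
d_u=-z+S_u,\qquad d_d=z+S_d,\qquad d_s=z+S_s,\tag{14}
$$

where, with $b=g'n_1$, $w=gn_2$ and Eq. (5),

$$
z=\frac{g^2\delta}{16M_W^2}=\frac{\kappa\,|w-b|^2}{16D}\ge0,\qquad S_q=\frac18\sum_i\frac{|L_i|^2+|R_i|^2}{m_i^2-m^2}\ge0 .\tag{15}
$$

The fixed sign of scalar exchange is an instance of the known sign rules for four fermion operators [16].

Inserting the gaugino couplings $\sqrt2(T_3w+Yb)$ gives

$$
16S_u=\left|w+\tfrac13b\right|^2P_{uL}+\tfrac{16}9|b|^2P_{uR},\qquad16S_d=\left|w-\tfrac13b\right|^2P_{dL}+\tfrac49|b|^2P_{dR},\tag{16}
$$

and $S_s$ has the same form as $S_d$. Here $P_a$ is the diagonal element $[({\cal M}^2-m^2)^{-1}]_{aa}$, where ${\cal M}^2$ is the $6\times6$ squark mass matrix in the quark mass basis. Eq. (16) thus allows any flavor and left–right mixing. By the Schwarz inequality,

$$
P_a\ge1/({\cal M}^2_{aa}-m^2).\tag{17}
$$

Since $n_1$ and $n_2$ do not both vanish, $S_d>0$ for finite squark masses.

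The nucleon amplitudes are

$$
a_p=\Delta u\,d_u+\Delta d\,d_d+\Delta s\,d_s,\qquad a_n=\Delta d\,d_u+\Delta u\,d_d+\Delta s\,d_s .\tag{18}
$$

We write $g_A=\Delta u-\Delta d$ and $\Delta\Sigma=\Delta u+\Delta d+\Delta s$. The general arguments use only $\Delta u>0$, $\Delta d<0$, $\Delta s<0$ and $\Delta\Sigma>0$. For numerical statements we take the central lattice values [17]

$$
\Delta u=0.777,\qquad\Delta d=-0.438,\qquad\Delta s=-0.053,\tag{19}
$$

so that $g_A=1.215$ and $\Delta\Sigma=0.286$. We also use $s_W^2=0.231$, $g'^2=0.127$ and $g^2=0.42$.

The nucleon cross sections are $\sigma_{p,n}=(12/\pi)m_r^2a_{p,n}^2$. In numbers we set the reduced mass $m_r$ to 0.93 GeV, which is an underestimate for $m\ge100$ GeV. For a nucleus of mass $M_N$ and spin $J$, the incoherent rate per unit detector mass is [18]

$$
R_{\rm inc}=\frac{16}\pi\,\rho\langle v\rangle\,\frac{mM_N}{(m+M_N)^2}\,\frac{J+1}J\,\zeta\,\Lambda^2,\qquad\Lambda=a_p\langle s_p\rangle+a_n\langle s_n\rangle .\tag{20}
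$$

Here $\rho$ and $\langle v\rangle$ are the local $\tilde Z_1$ density and mean speed, and $\langle s_{p,n}\rangle$ are the proton and neutron spins in the nucleus. As in Ref. [1], the form factor enters through an overall factor $\zeta$.

More generally, the summed incoherent rate of any set of detectors is a quadratic form $a^T{\cal Q}\,a$ in $a=(a_p,a_n)$. The matrix ${\cal Q}$ depends on the supersymmetric parameters only through $m$. It is positive definite if two of the isotopes have different $\langle s_p\rangle/\langle s_n\rangle$.

For unpolarized targets the coherent and incoherent amplitudes do not interfere, so the total rate obeys $R=R_{\rm coh}+R_{\rm inc}\ge R_{\rm inc}$. Every lower bound below therefore applies to $R$, for any Higgs sector.

## IV. RESULTS

Substituting Eq. (14) into Eq. (18) gives two identities:

$$
\Delta u\,a_n-\Delta d\,a_p=g_A\left[\Delta\Sigma\,z+(\Delta u+\Delta d)S_d+\Delta s\,S_s\right],\tag{21}
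$$

$$
(g_A+\Delta s)\,a_p+(g_A-\Delta s)\,a_n=g_A\left[\Delta\Sigma\,(S_u+S_d)+2\Delta s\,(S_s-S_d)\right].\tag{22}
$$

The up squarks drop out of the first, and the $Z$ drops out of the second. We consider in turn the general MSSM, the case of degenerate generations, and the minimal model.

### A. The exact minimum for complementary detectors

Let $\lambda_0=(\Delta u+\Delta d)/|\Delta s|\simeq6.4$, and suppose that

$$
S_s\le\lambda_0S_d .\tag{23}
$$

This is a mild condition. Without mixing it holds if $m_{\tilde s}^2-m^2\ge(m_{\tilde d}^2-m^2)/\lambda_0$ for each chirality. Eq. (21) then gives

$$
\boxed{\ \Delta u\,a_n+|\Delta d|\,a_p\ \ge\ g_A\,\Delta\Sigma\,z\ }\tag{24}
$$

for any gaugino masses, phases and squark mixings. If Eq. (23) is strict and the squark masses are finite, Eq. (24) is strict, so $a_p$ and $a_n$ cannot both vanish even when $z=0$.

Eq. (24) is the only restriction on the amplitudes. To see this, fix any neutralino with $n_1\ne0$, and decouple all squarks except $\tilde u_R$, $\tilde d_R$ and $\tilde s_R$. Then $S_u,S_d,S_s$ in Eq. (16) are independent positive numbers. Pure $Z$ exchange lies on the boundary line of Eq. (24). From there:

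- increasing $S_u$ moves $(a_p,a_n)$ along this line, in the direction $(\Delta u,\Delta d)$;
- increasing $S_d$ with $S_s=\lambda_0S_d$ moves it in the opposite direction, $-(\Delta u,\Delta d)$;
- increasing $S_d$ alone moves it into the interior.

The closure of the allowed set is therefore the whole half plane.

The constant $\lambda_0$ cannot be raised. For $\lambda>\lambda_0$ choose

$$
S_d=\frac{\Delta\Sigma\,z}{(\lambda-\lambda_0)|\Delta s|},\qquad S_s=\lambda S_d,\qquad S_u=2z+S_d .
$$

Then $d_u=d_d$, and Eq. (18) gives $a_p=a_n=0$.

Now put $\ell=(|\Delta d|,\Delta u)$. The Schwarz inequality reads $(\ell\cdot a)^2\le(\ell^T{\cal Q}^{-1}\ell)(a^T{\cal Q}a)$, with equality for $a\propto{\cal Q}^{-1}\ell$. Hence the infimum over all squark spectra obeying Eq. (23) is

$$
\boxed{\ \inf R_{\rm inc}=\frac{(g_A\,\Delta\Sigma\,z)^2}{\ell^T{\cal Q}^{-1}\ell}\ }\tag{25}
$$

For $n_1=0$ the right side is still a lower bound.

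Since $\Delta u+|\Delta d|=g_A$, Eq. (24) also implies

$$
\max(|a_p|,|a_n|)\ge\Delta\Sigma\,z .\tag{26}
$$

Equality holds for $S_u=2z$ and $S_d=S_s=0$, which for a bino means a single squark with $m_{\tilde u_R}^2-m^2=8D/9\kappa$. Pure $Z$ exchange gives $a_n=(g_A+\Delta s)z=1.162\,z$. Squarks can thus reduce the larger of the two cross sections to 6% of the $Z$ exchange value of $\sigma_n$, and no further. It is the nonzero quark spin content $\Delta\Sigma$ that prevents a complete cancellation.

### B. A bound independent of the $Z$ coupling

Suppose now that $S_s\le S_d$, which includes degenerate generations. The coefficients on the left of Eq. (22) are positive and sum to $2g_A$, so

$$
\max(|a_p|,|a_n|)\ge\tfrac12\Delta\Sigma\,(S_u+S_d).
$$

Let $M_{\tilde q}^2$ be the largest of the four first generation entries ${\cal M}^2_{aa}$. By Eq. (17) we may replace each $P_a$ in Eq. (16) by $1/(M_{\tilde q}^2-m^2)$. The $w$–$b$ cross terms then cancel in the sum, and

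$$
\boxed{\ \max(|a_p|,|a_n|)\ \ge\ \Delta\Sigma\ \frac{g^2|n_2|^2+\frac{11}9g'^2|n_1|^2}{16\,(M_{\tilde q}^2-m^2)}\ }\tag{27}
$$

Equality holds for degenerate unmixed squarks when $2z=S_u-S_d$, which for a bino is $x=3/2$. For $M_{\tilde q}^2-m^2=1\ {\rm TeV}^2$, Eq. (27) corresponds to about $1\times10^{-44}\,{\rm cm}^2$ for a bino and $7\times10^{-44}\,{\rm cm}^2$ for a wino, whatever the values of $\mu$ and $\tan\beta$.

The two identities also restrict the ratio of amplitudes. If $a_p=-r\,a_n$ with $a_n\neq0$, their left sides are

$$
a_n\,(\Delta u-r|\Delta d|)\qquad{\rm and}\qquad a_n\,[\,g_A-\Delta s-r(g_A+\Delta s)\,].
$$

Neither can be negative, so the two factors multiplying $a_n$ cannot have opposite signs. The interval

$$
-1.77\simeq-\frac{\Delta u}{|\Delta d|}\ <\ \frac{a_p}{a_n}\ <\ -\frac{g_A-\Delta s}{g_A+\Delta s}\simeq-1.09\tag{28}
$$

is therefore forbidden. Its end points are pure up squark exchange and pure $Z$ exchange. With degenerate generations, the interference of the two does not give every value of the ratio, contrary to the remark in Ref. [12].

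### C. A single detector in the minimal model

For one nucleus in the general MSSM there is no bound, since $S_u$ can be tuned to make $\Lambda=0$. We now show that radiative breaking excludes this for odd neutron nuclei.

With $S_s=S_d$, Eq. (20) gives

$$
\Lambda=C\,(d_d-k\,d_u),\qquad C=(\Delta u+\Delta s)\langle s_n\rangle+(\Delta d+\Delta s)\langle s_p\rangle,\qquad k=-\frac{\Delta d\,\langle s_n\rangle+\Delta u\,\langle s_p\rangle}C .\tag{29}
$$

A free neutron has $k=0.605$. We allow $\frac14\le k\le\frac34$, which covers $-0.25\le\langle s_p\rangle/\langle s_n\rangle\le0.39$. This includes $^{73}$Ge, $^{129}$Xe and $^{131}$Xe with shell model spins [19], and $^3$He and $^{207}$Pb in the single particle model.

We first bound the wino admixture. Eliminating $\eta$ from Eq. (2), with $M_1,M_2>0$, gives

$$
{\rm Re}\,w=r_+\,{\rm Re}\,b,\qquad{\rm Im}\,w=r_-\,{\rm Im}\,b,\qquad r_\pm=-\cot^2\theta_W\,\frac{M_1\mp m}{M_2\mp m}.\tag{30}
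$$

Clearly $r_-<0$. By Eqs. (4) and (7), $m-M_1\le M_Z^2s_W^2/2M_1<2.2$ GeV, and so

$$
r_+\le\frac{M_W^2}{2M_1(M_2-m)}<0.023 .
$$

Any real $r\le0.023$ obeys $1+r^2\le1.05(1-r)^2$ and $(r+\frac13)^2\le1.32(r-\frac13)^2$. These are immediate for $r\le0$, and for positive $r$ it suffices to check the end point. Applying them to the real and imaginary parts separately,

$$
|b|^2+|w|^2\le1.05\,|w-b|^2,\qquad\left|w+\tfrac13b\right|^2\le1.32\left|w-\tfrac13b\right|^2 .\tag{31}
$$

Now $d_d-kd_u=(1+k)z+S_d-kS_u$. By Eq. (9), $P_{dL}>0.995P_{uL}$, while $1.32k\le0.99$. The left handed squarks therefore contribute a nonnegative amount to $S_d-kS_u$. For the right handed squarks $P_{dR}>P_{uR}$, so that

$$
S_d-kS_u\ \ge\ -\tfrac1{36}(4k-1)|b|^2P_{uR}\ \ge\ -\tfrac7{15}(4k-1)\,x\,z .
$$

The last step uses Eq. (31) and $|w-b|^2P_{uR}=16xz$. With Eq. (12),

$$
d_d-kd_u\ge(1+k)\,F\,z,\qquad F=1-\frac7{15}\,\frac{4k-1}{1+k}\,\bar x .\tag{32}
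$$

The factor $F$ is positive for the whole range of $k$ when $\tan\beta\ge4$, and for the free neutron when $\tan\beta\ge3$. Whenever it is positive, the rate is at least $F^2$ times the rate from $Z$ exchange alone.

It remains to bound $z$ for every composition of the $\tilde Z_1$. Since $g>g'$ and $|w-b|^2=g'^2|\xi|^2/s_W^2$, Eq. (31) gives $|n_1|^2+|n_2|^2\le1.05|\xi|^2/s_W^2$. Adding Eq. (6) and using the normalization of $n$,

$$
1\le|\xi|^2\left[\frac{1.05}{s_W^2}+\frac{M_Z^2}{(|\mu|-m)^2}\right].
$$

By Eq. (3),

$$
\frac{D}{(|\mu|-m)^2}=\frac{(|\mu|+m)^2}D\le\frac{4|\mu|^2}D\le\frac{4K}{\kappa^2M_Z^2}.
$$

Inserting these in Eq. (15) gives

$$
z\ \ge\ \frac{g'^2\kappa}{16\,(1.05D+4s_W^2K/\kappa^2)} .\tag{33}
$$

By Eqs. (9) and (12), the bracket is at most $1.575\,T\,m_0^2+NM_3^2$, where $N=1.4\,T+s_W^2/\kappa^2$. Also $1.575\,T\le N$, because $T\le1/\kappa$. For $F>0$ we arrive at

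$$
\boxed{\ |\Lambda|\ \ge\ |C|\,(1+k)\,F\ \frac{g'^2\kappa}{16\,N\,(m_0^2+M_3^2)}\ }\tag{34}
$$

Eqs. (20) and (34) give a lower bound on the event rate in closed form. It is independent of $A_0$ and of the phase of $\mu$, and it increases with $\tan\beta$. For the free neutron one obtains the following values.

| $\tan\beta\ge$ | $\bar x\le$ | $F\ge$ | $\sigma_n\,[(m_0^2+M_3^2)/{\rm TeV}^2]^2\ge$ |
|---|---|---|---|
| 3 | 2.11 | 0.12 | $3.1\times10^{-46}\ {\rm cm}^2$ |
| 5 | 1.70 | 0.30 | $2.8\times10^{-45}\ {\rm cm}^2$ |
| 10 | 1.55 | 0.36 | $5.0\times10^{-45}\ {\rm cm}^2$ |

Unlike Eqs. (25)–(27), Eq. (34) is not claimed to be attained. The limit of a pure bino with degenerate squarks provides a check. There Eqs. (16) and (18) give

$$
a_n\propto10.46-3.83\,x,\qquad a_p\propto-11.41+10.75\,x .
$$

The neutron amplitude vanishes at $x=2.73$, close to the value $\bar x=2.42$ at which $F$ vanishes. The proton amplitude vanishes at $x=1.06$, which Eq. (12) allows. This is consistent with the cancellation in $\sigma_p$ seen in Ref. [2]. Radiative breaking therefore protects the Ge, Xe and Pb detectors, but Eq. (12) gives no such protection to CaF$_2$ or NaI.

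## V. DETECTION POSSIBILITIES

The results above replace a minimum rate found on a finite mesh by inequalities valid on unbounded regions of parameter space, including the regions where coherent detectors lose their advantage. In the minimal model the bound grows with $\tan\beta$ and falls as $(m_0^2+M_3^2)^{-2}$. It thus displays explicitly the trends that Ref. [1] found numerically.

There are three consequences for experiment.

First, odd proton and odd neutron detectors together limit the $Z$ coupling without any assumption that the squarks are heavy. Under Eq. (23) alone, Eq. (24) implies

$$
0.438\sqrt{\sigma_p}+0.777\sqrt{\sigma_n}\ \ge\ (5.1\times10^{-20}\ {\rm cm})\,\left(|n_3|^2-|n_4|^2\right).\tag{35}
$$

For example, limits $\sigma_p\le5\times10^{-41}\,{\rm cm}^2$ and $\sigma_n\le10^{-42}\,{\rm cm}^2$, of the order reached near $m=100$ GeV [20], would give $|n_3|^2-|n_4|^2<0.08$. An analysis of real data should use Eq. (25), which retains the proton–neutron interference in each nucleus [21].

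Second, in the minimal model a xenon detector suffices. For $\tan\beta\ge5$, squark exchange can weaken a limit on $\sigma_n$ derived from $Z$ exchange by at most a factor of about 11.

Third, a measured ratio $a_p/a_n$ inside the interval (28) would exclude the tree level MSSM with degenerate down and strange squarks.

The absolute minimum is small. For $m_0=M_3=2.3$ TeV and $\tan\beta\ge5$ the table guarantees only $\sigma_n\ge2.5\times10^{-47}\,{\rm cm}^2$, far below present sensitivity. The bounds therefore do not overturn the expectation of Ref. [1] that part of the parameter space is beyond the reach of these detectors.

Finally, we consider the approximations. The uncertainty in $\Delta\Sigma$ is about one third of its value [17], and it enters Eqs. (25)–(27) directly. The uncertainty in $k$ is about 0.06, well inside the range allowed in Sec. IV C. Two body currents quench the isovector amplitude [19], which lowers $k$ and raises $F$.

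Loop corrections to Eq. (11) affect Eq. (32) only through $\bar x$. For $\tan\beta\ge5$ they would have to raise $\bar x$ by more than 40% to make $F$ vanish for the neutron. Loop corrections to the $Z\tilde Z_1\tilde Z_1$ vertex cancel in Eq. (22), and so do not affect Eq. (27). They do affect Eqs. (24) and (34), and may be comparable to $z$ when a stop is light and $|\mu|$ is large. Electroweak box diagrams matter for a nearly pure wino or higgsino [22]. Neither of these loop effects is included in the bounds proved here.

## REFERENCES

1. R. Arnowitt and P. Nath, "Neutralino Event Rates in Dark Matter Detectors", CERN-TH.7362/94 (1994).
2. J. Ellis, A. Ferstl and K.A. Olive, Phys. Lett. **B481** (2000) 304, hep-ph/0001005.
3. R. Arnowitt, B. Dutta and Y. Santoso, Nucl. Phys. **B606** (2001) 59, hep-ph/0102181.
4. C. Cheung, L.J. Hall, D. Pinner and J.T. Ruderman, JHEP **05** (2013) 100, arXiv:1211.4873.
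5. P. Huang and C.E.M. Wagner, Phys. Rev. **D90** (2014) 015018; A. Crivellin, M. Hoferichter, M. Procura and L.C. Tunstall, JHEP **07** (2015) 129, arXiv:1503.03478.
6. H. Baer, V. Barger and D. Sengupta, arXiv:2607.05648.
7. V. Mandic, A. Pierce, P. Gondolo and H. Murayama, hep-ph/0008022.
8. V.A. Bednyakov and H.V. Klapdor-Kleingrothaus, Phys. Rev. **D63** (2001) 095005.
9. T. Cohen, D.J. Phalen and A. Pierce, Phys. Rev. **D81** (2010) 116001, arXiv:1001.3408.
10. T. Han, F. Kling, S. Su and Y. Wu, JHEP **02** (2017) 057, arXiv:1612.02387.
11. G. Bélanger, E. Nezri and A. Pukhov, Phys. Rev. **D79** (2009) 015008, arXiv:0810.1362.
12. Q. Riffard, F. Mayet, G. Bélanger, M.-H. Genest and D. Santos, arXiv:1602.01030.
13. J.L. Bourjaily and G.L. Kane, hep-ph/0501262.
14. S.P. Martin, "A Supersymmetry Primer", hep-ph/9709356.
15. S.P. Martin and P. Ramond, Phys. Rev. **D48** (1993) 5365; M. Carena, P. Draper, N.R. Shah and C.E.M. Wagner, Phys. Rev. **D82** (2010) 075005.
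16. G.N. Remmen and N.L. Rodd, Phys. Rev. **D105** (2022) 036006.
17. H.-W. Lin, R. Gupta, B. Yoon, Y.-C. Jang and T. Bhattacharya, Phys. Rev. **D98** (2018) 094512, arXiv:1806.10604.
18. G. Jungman, M. Kamionkowski and K. Griest, Phys. Rep. **267** (1996) 195.
19. P. Klos, J. Menéndez, D. Gazit and A. Schwenk, Phys. Rev. **D88** (2013) 083516.
20. C. Amole et al. (PICO), Phys. Rev. **D100** (2019) 022001; J. Aalbers et al. (LZ), Phys. Rev. Lett. **135** (2025) 011802.
21. D.R. Tovey, R.J. Gaitskell, P. Gondolo, Y. Ramachers and L. Roszkowski, Phys. Lett. **B488** (2000) 17.
22. J. Hisano, K. Ishiwata, N. Nagata and T. Takesako, JHEP **07** (2011) 005.
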